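\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\begin{document}

\title{Transmission through block symmetric cavities beyond all orders in $1/M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transmission coefficient $T$ of a chaotic cavity with a block symmetric $2M\times2M$ scattering matrix, for an arbitrary level repulsion exponent $\beta>0$. The distribution of $T$ is obtained as an explicit convergent series, whose first $M$ terms are accurate to $M^{-M}e^{O(M)}$. For rational $\beta=2q/p$ it reduces to a sum over $p+q-2$ indices, up to an error $M^{-qM}e^{O(M)}$ whose exact asymptotic amplitude and shape are found. For cavities with time reversal invariance this sum is a single elementary integral.
\end{abstract}

\maketitle

\section{Introduction}

The circular ensembles of Dyson \cite{dyson} are the standard model of scattering in chaotic cavities. A symmetry which exchanges the two leads gives the $S$-matrix a block structure. Gopar et al.\ \cite{gopar} analyzed such matrices and found the distribution $P_\beta(T)$ of the transmission coefficient for $M=1$ and $M=2$ channels. \.Zyczkowski \cite{zycz} reduced $T$ to the trace of a single random matrix and used $\beta$ as an interpolation parameter. He obtained the variance and the two-channel distribution for any $\beta$, and conjectured a Gaussian law for large $M$.

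The Gaussian limit is a theorem for every $\beta>0$ \cite{joh88,jm,lambert,li}, and Webb \cite{webb} bounded the error by a power of $1/M$. Much more is known for the unitary ensemble (CUE, $\beta=2$). Johansson \cite{joh97} proved that there the convergence is super-exponential. Courteaut, Johansson and Lambert \cite{cjl} identified the factorial rate, and Irfan \cite{irfan} recently found the exact asymptotics of the total variation distance. These works rely on Toeplitz determinants. For $\beta\neq2$ the fourth cumulant decays only as $M^{-3}$, and all error bounds known to us are powers of $1/M$. The Laplace transform is known to be a hypergeometric function of $M$ variables and to obey a differential equation of order $M+1$ \cite{forrester,fw}, but the size of these descriptions grows with $M$.

In this paper we show that super-exponential accuracy is available for every $\beta>0$, once the Gaussian is replaced by the right function. For the orthogonal ensemble (COE, $\beta=1$), which describes time reversal invariant cavities, this function is
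\begin{equation}\label{coe}
P_1^*(T)=\frac{\sqrt2\,\Gamma(\frac{M+1}2)}{\pi\,\Gamma(\frac M2)}\,e^{-(M-2T)^2/2}
\int_{-1}^1(1-\eta^2)^{M/2-1}e^{\eta^2/2}\cos[(M-2T)\eta]\,d\eta ,
\end{equation}
and we prove that, as $M\to\infty$,
\begin{equation}\label{coeerr}
\int_{\mathbb R}|P_1(T)-P_1^*(T)|\,dT\sim\frac{8\sqrt2\,e^5}{\pi^{3/2}}\,\frac{2^M}{M^{3/2}\,(M+3)!}.
\end{equation}
This is a special case of our main result, Theorem 2, which gives such a formula and its exact asymptotic error for every rational $\beta$. Theorem 1 covers all real $\beta>0$. Both rest on Kummer's transformation, which separates the Gaussian factor from the generating function of $T$ exactly.

\section{Block symmetric scattering matrices}

With $M$ channels in each lead the scattering matrix has the form
\[
S=\begin{pmatrix}r&t\\ t&r\end{pmatrix}.
\]
The unitary matrices $s_\pm=r\pm t$ are drawn independently from the same circular ensemble \cite{gopar}. The transmission coefficient is $T={\rm tr}\,tt^\dagger=\frac M2-\frac12{\rm Re\,tr}\,s_+s_-^\dagger$. As shown in \cite{zycz}, the spectrum of $s_+s_-^\dagger$ is distributed like that of a single block. Hence
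\begin{equation}\label{model}
T=\frac M2-\frac12\sum_{j=1}^M\cos\varphi_j,\qquad
W=\frac{\Gamma(1+\beta/2)^M}{\Gamma(1+\beta M/2)}\prod_{j<l}|e^{\ii\varphi_j}-e^{\ii\varphi_l}|^\beta ,
\end{equation}
where $W$ is the density of the eigenphases with respect to $\prod_jd\varphi_j/2\pi$. Following \cite{zycz} we take (\ref{model}) as the model for every $\beta>0$. The cases $M=1,2$ are solved there, so we assume $M\ge3$.

It is convenient to put
\[
\alpha=2/\beta,\qquad X=\sqrt\beta\,(M-2T),\qquad z_m=\sum_je^{\ii m\varphi_j}.
\]
If $\rho(y)$ is the density of $X$, then $P_\beta(T)=2\sqrt\beta\,\rho(\sqrt\beta(M-2T))$. The standard normal density is denoted by $\gamma(y)$, and $(u)_k=u(u+1)\cdots(u+k-1)$. Errors are measured in the norm
\[
\|f\|=\sup_y|f(y)|+\int_{\mathbb R}|f(y)|\,dy ,
\]
which controls both the pointwise and the total variation error. The positive constants $C$ and $c_0$ may change from line to line. They depend only on $\beta$, and in Sec.~IV\,C also on $p$ and $q$.

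\section{Expectation values}

A partition $\lambda$ is identified with its diagram of boxes $(i,j)$. It has $|\lambda|$ boxes, rows of lengths $\lambda_i$ and columns of lengths $\lambda'_j$. The content of a box is $c=\alpha(j-1)-(i-1)$. We use the Jack--Plancherel weights
\begin{equation}\label{w}
w_\lambda=\alpha^{|\lambda|}\prod_{(i,j)\in\lambda}\frac1{[\alpha(\lambda_i-j)+\lambda'_j-i+1]\,[\alpha(\lambda_i-j)+\lambda'_j-i+\alpha]}
\end{equation}
and three known facts about the Jack polynomials $J_\lambda$.

First, their orthogonality with respect to $W$ gives \cite{forrester,jm,fw}
\begin{equation}\label{mgf}
\langle e^{sX}\rangle=\sum_{\lambda'_1\le M}w_\lambda x^{|\lambda|}\prod_\lambda\frac{M+c}{M+\alpha-1+c},\qquad x=\frac{s^2}2 .
\end{equation}

Second, the Cauchy identity \cite[Sec.~VI.10]{mac} yields
\begin{equation}\label{cauchy}
\sum_{|\lambda|=k}w_\lambda\prod_\lambda(u+c)(v+c)=\frac{\alpha^k(uv/\alpha)_k}{k!},\qquad
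\sum_{|\lambda|=k}w_\lambda\prod_\lambda(u+c)=\frac{u^k}{k!},\qquad
\sum_{|\lambda|=k}w_\lambda=\frac1{k!}.
\end{equation}
The last two formulas are leading coefficients of the first.

Third, the series
\[
{}_1F_1(u/\alpha;v/\alpha;{\bf x})=\sum_\lambda w_\lambda J_\lambda({\bf x})\prod_\lambda\frac{u+c}{v+c}
\]
obeys Kummer's relation ${}_1F_1(A;B;{\bf x})=e^{x_1+x_2+\cdots}\,{}_1F_1(B-A;B;-{\bf x})$ for any number of variables \cite{yan}, \cite[Sec.~13.1]{forrester}. The relation is therefore an identity of symmetric functions, and we may set the first power sum equal to $x$ and all the others to zero. This turns $J_\lambda$ into $x^{|\lambda|}$. Thus, as formal power series,
\begin{equation}\label{kummer}
\sum_\lambda w_\lambda x^{|\lambda|}\prod_\lambda\frac{u+c}{v+c}
=e^x\sum_\lambda w_\lambda(-x)^{|\lambda|}\prod_\lambda\frac{v-u+c}{v+c},
\end{equation}
provided that no denominator vanishes.

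Let $\alpha$ be irrational, and take $u=M$, $v=M+\alpha-1$. No denominator vanishes, and the left side of (\ref{kummer}) equals (\ref{mgf}), since $M+c=0$ at the box $(M+1,1)$. On the right side the product over the $j$th column, of length $\ell$, telescopes:
\begin{equation}\label{F}
\prod_{i=1}^\ell\frac{\alpha j-i}{M+\alpha j-i}=\frac{(\alpha j-\ell)_M}{(\alpha j)_M}=:F_j(\ell).
\end{equation}
We define the entire function $g$ by $\langle e^{sX}\rangle=e^xg(x)$ and obtain
\begin{equation}\label{ak}
g(x)=\sum_{k\ge0}a_kx^k,\qquad a_k=(-1)^k\sum_{|\lambda|=k}D_\lambda,\qquad D_\lambda=w_\lambda\prod_{j\ge1}F_j(\lambda'_j).
\end{equation}
The functions $F_j$ have no poles for $\alpha>0$, and the moments of $X$ are continuous in $\alpha$. Hence (\ref{ak}) holds for every $\beta>0$.

The first coefficient, $a_1=(1-\alpha)/(M+\alpha-1)$, reproduces the variance ${\rm var}(T)=M/[8+4\beta(M-1)]$ of \cite{zycz}. The second gives the fourth cumulant of $X$,
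\[
6a_2-3a_1^2=-\frac{3\alpha(\alpha-1)M}{(M+\alpha-1)^2(M+\alpha-2)(M+2\alpha-1)},
\]
which vanishes only for $\beta=2$.

\section{Distribution of the transmission coefficient}

\subsection{Two bounds on the generating function}

We start with a bound on $W$. Let $\sigma=1-1/M$. For $|u|=|u'|=1$ one has $\sigma|u-u'|^2\le|1-\sigma u\bar u'|^2$. Taking logarithms and expanding $\ln|1-\sigma e^{\ii\varphi}|$ in a Fourier series, we get
\[
\sum_{j\ne l}\ln|e^{\ii\varphi_j}-e^{\ii\varphi_l}|\le M\ln M+\frac M2-\sum_{m\ge1}\frac{\sigma^m}m|z_m|^2 .
\]
By Stirling's formula the normalization in (\ref{model}) cancels the term $M\ln M$, up to $O(M)$. Since $\sigma\ge1/2$,
\begin{equation}\label{W}
W\le\exp\Big(CM-\frac\beta2\sum_{m\ge1}\frac{|z_m|^2}{m2^m}\Big).
\end{equation}

The next two lemmas use the change of variables method of Johansson \cite{joh88,joh97}. In the first one the substitution maps one equilibrium density exactly onto another, an idea used by Shcherbina \cite{shch} on the real line.

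\medskip\noindent{\bf Lemma 1.} {\it There is $\varepsilon=\varepsilon(\beta)>0$ such that $|g(x)|\le e^{CM}$ for complex $|x|\le R:=\varepsilon M^2$. Consequently $|a_k|\le e^{CM}R^{-k}$ for all $k$.}

\medskip\noindent{\it Proof.} Put $s=\sqrt\beta M\tau/2$, so that $x=\beta M^2\tau^2/8$. Let $\theta(\varphi)$ solve
\[
\theta+\tau\sin\theta=\varphi .
\]
For small complex $\tau$ the contraction principle shows that $\theta(\varphi)-\varphi$ is $2\pi$-periodic, of size $O(\tau)$, and analytic in $\tau$ and in $\varphi$ for $|{\rm Im}\,\varphi|<2$. Define
\[
L(\varphi,\psi)=\ln\frac{\sin\frac12[\theta(\varphi)-\theta(\psi)]}{\sin\frac12(\varphi-\psi)},\qquad L(\varphi,\varphi)=\ln\theta'(\varphi).
\]
This function is periodic, analytic and $O(\tau)$ for $|{\rm Im}\,\varphi|,|{\rm Im}\,\psi|\le1$. Indeed, we may assume $|{\rm Re}(\varphi-\psi)|\le\pi$. Then $d=\theta(\varphi)-\theta(\psi)-(\varphi-\psi)$ satisfies $|d|\le C|\tau\sin\frac12(\varphi-\psi)|$, and the ratio of sines equals $\cos\frac d2+\cot\frac{\varphi-\psi}2\sin\frac d2=1+O(\tau)$. Hence the Fourier coefficients of $L$ obey $|L_{mn}|\le C|\tau|e^{-|m|-|n|}$.

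For real $\tau$ the substitution $\varphi_j\to\theta(\varphi_j)$ gives
\[
\langle e^{sX}\rangle=\Big\langle\exp\Big[\frac{\beta M\tau}2\sum_j\cos\theta(\varphi_j)+\frac\beta2\sum_{j,l}L(\varphi_j,\varphi_l)+\Big(1-\frac\beta2\Big)\sum_jL(\varphi_j,\varphi_j)\Big]\Big\rangle .
\]
From $d\psi=(1+\tau\cos\theta)d\theta$ and $\ln|2\sin\frac\varphi2|=-\sum_m\cos(m\varphi)/m$ we find
\[
\int_0^{2\pi}L(\varphi,\psi)\frac{d\psi}{2\pi}=-\frac\tau2\cos\theta(\varphi),\qquad L_{00}=-\frac{\tau^2}4 .
\]
It follows that
\[
\sum_{j,l}L(\varphi_j,\varphi_l)=-M\tau\sum_j\cos\theta(\varphi_j)+\frac{M^2\tau^2}4+\sum_{m,n\ne0}L_{mn}z_mz_n .
\]
The cosines cancel in the exponent, and the constant term produces $e^x$. Therefore
\[
g(x)=\Big\langle\exp\Big[\Big(1-\frac\beta2\Big)\sum_jL(\varphi_j,\varphi_j)+\frac\beta2\sum_{m,n\ne0}L_{mn}z_mz_n\Big]\Big\rangle .
\]
Both sides are analytic in $\tau$, so this holds for all small complex $\tau$. By the Cauchy--Schwarz inequality the exponent has modulus at most $CM+C|\tau|\sum_{m\ge1}e^{-m}|z_m|^2$. If $|\tau|$ is below a constant depending on $\beta$, the last sum is absorbed by (\ref{W}). This bounds $g$, and Cauchy's inequality bounds $a_k$. $\square$

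\medskip\noindent{\bf Lemma 2.} {\it For real $\xi$ with $\xi^2\ge R$, the characteristic function $\chi(\xi)=\langle e^{\ii\xi X}\rangle$ satisfies $|\chi(\xi)|\le e^{CM-c_0M^2}|\xi|^{-M/2}$.}

\medskip\noindent{\it Proof.} We may take $\xi>0$. Substitute $\varphi_j\to\varphi_j+\tau\sin\varphi_j$. The factor of $W$ belonging to a pair $j<l$ is multiplied by $V^\beta$, where
\[
V=\frac{\sin(u+\tau v)}{\sin u},\qquad u=\frac{\varphi_j-\varphi_l}2,\qquad v=\frac{\sin\varphi_j-\sin\varphi_l}2 .
\]
Since $|v|\le|\sin u|$, we have $V=1+O(\tau)$ uniformly. The transformed integral is thus analytic for small $\tau$. It equals $\chi(\xi)$ for real $\tau$, and so also for $\tau=-\ii\delta$ with small $\delta>0$. At this point
\[
|V|^2=1+\frac{\sinh^2\delta v}{\sin^2u}\le\cosh^2\delta\le e^{\delta^2},\qquad
{\rm Re}\,[\ii\cos(\varphi-\ii\delta\sin\varphi)]\le-\delta\sin^2\varphi ,
\]
and the Jacobian has modulus at most $e^{CM}$. Hence
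\[
|\chi(\xi)|\le e^{CM+\beta\delta^2M^2/4}\langle e^{-A\Sigma}\rangle,\qquad A=\sqrt\beta\,\delta\xi,\qquad\Sigma=\sum_j\sin^2\varphi_j=\frac{M-{\rm Re}\,z_2}2 .
\]
Either $\Sigma\ge M/4$ or $|z_2|\ge M/2$. In both cases (\ref{W}) gives
\[
We^{-A\Sigma/2}\le e^{CM}\max\big(e^{-AM/8},e^{-\beta M^2/64}\big).
\]
The remaining factor $e^{-A\Sigma/2}$ has integral at most $(C/A)^{M/2}$ with respect to $\prod_jd\varphi_j/2\pi$. Finally, $AM\ge\sqrt{\beta\varepsilon}\,\delta M^2$, so it suffices to fix $\delta$ with $\beta\delta^2/4<\min(\sqrt{\beta\varepsilon}\,\delta/8,\beta/64)$. $\square$

\subsection{The case of arbitrary $\beta$}

The function $2^{-k}\gamma^{(2k)}$ has Laplace transform $x^ke^x$. This suggests the approximations
\[
\rho_n(y)=\sum_{k<n}a_k2^{-k}\gamma^{(2k)}(y),
\]
with the explicit coefficients (\ref{ak}).

\medskip\noindent{\bf Theorem 1.} {\it For every $\beta>0$ and $M\ge3$, $\rho_n\to\rho$ in $L^1$ as $n\to\infty$. Moreover,}
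\begin{equation}\label{thm1}
\|\rho-\rho_n\|\le e^{CM}\Big(\frac{Cn}{M^2}\Big)^n\qquad\text{for }1\le n\le\varepsilon M^2 .
\end{equation}

In particular, $M$ terms give the accuracy $M^{-M}e^{O(M)}$.

\medskip\noindent{\it Proof.} By Lemma 2, $\chi$ is integrable, so $\rho$ exists and is bounded. It vanishes for $|y|>\sqrt\beta M$. Hence $\rho/\gamma\in L^2(\gamma)$, and its Hermite expansion converges in that space. The coefficients are generated by $\langle e^{sX-s^2/2}\rangle=g(x)$, so the partial sums are $\rho_n/\gamma$. This implies convergence of $\rho_n$ in $L^1$.

The Fourier transform of $\rho-\rho_n$ is $\chi(\xi)-e^{-\xi^2/2}\sum_{k<n}a_k(-\xi^2/2)^k$. We apply Lemma 1 to the terms $k\ge n$ when $\xi^2\le R$, and to the terms $k<n$ when $\xi^2>R$. The transform is then bounded by
\[
2e^{CM}(\xi^2/R)^ne^{-\xi^2/2}+|\chi(\xi)|\,{\bf 1}_{\xi^2>R}.
\]
Integration and Lemma 2 give $\sup|\rho-\rho_n|\le e^{CM}[(2n/R)^n+e^{-c_0M^2}]$. The integral of $|\rho-\rho_n|$ over $|y|\le\sqrt\beta M$ obeys a bound of the same form.

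Outside this interval $\rho=0$. The Cauchy--Schwarz inequality gives
\[
\int_{|y|>\sqrt\beta M}|\gamma^{(2k)}|\,dy\le\sqrt{(2k)!}\,e^{-\beta M^2/4}\le(2k)^ke^{-\beta M^2/4}.
\]
Since $n\le R$, this region contributes at most $e^{CM-\beta M^2/4}$. Finally, $(Cn/M^2)^n\ge\exp(-M^2/eC)$ for all $n$. For large $C$ the terms $e^{-c_0M^2}$ and $e^{-\beta M^2/4}$ are therefore absorbed in (\ref{thm1}). $\square$

\subsection{The case of rational $\beta$}

Let $\beta=2q/p$, that is $\alpha=p/q$, where $p$ and $q$ are fixed positive integers, not necessarily coprime. Put
\[
N=M+p,\qquad K=qN .
\]
By (\ref{F}), the factor $F_q(\ell)=(p-\ell)_M/(p)_M$ vanishes for $p\le\ell<N$. Only two kinds of diagrams therefore contribute to (\ref{ak}):
\begin{itemize}
\item those which avoid the box $(p,q)$;
\item those which contain the rectangle $\kappa$ with $N$ rows and $q$ columns.
\end{itemize}
A diagram of the first kind is determined by its first $p-1$ rows and first $q-1$ columns, so it involves $p+q-2$ indices whatever $M$ is. We keep only these diagrams and define
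\begin{equation}\label{star}
\rho^*(y)=\sum_{k\ge0}h_k2^{-k}\gamma^{(2k)}(y),\qquad h_k=(-1)^k\sum_{|\lambda|=k,\ (p,q)\notin\lambda}D_\lambda .
\end{equation}
Let $P^*_\beta(T)=2\sqrt\beta\,\rho^*(\sqrt\beta(M-2T))$ be the corresponding function of $T$.

\medskip\noindent{\bf Theorem 2.} {\it The series (\ref{star}) converges in the norm $\|\cdot\|$. As $M\to\infty$,
\begin{equation}\label{thm2}
\rho(y)-\rho^*(y)=(-1)^{qM}E_M\Big[e^{-y^2/4}\cos\big(\sqrt{2K}\,y\big)+o(1)\Big],
\end{equation}
where the remainder $o(1)$ tends to zero in the same norm, and
\begin{equation}\label{E}
E_M=\frac{e^{2pq+p-q}}{\pi\sqrt2}\;\frac{\alpha^K\,\Gamma(K+\frac12)}{\prod_{j=1}^q(\alpha j)_M\,(\alpha j)_{M+p}\,(M+1+\alpha(j-1))_p}=M^{-qM}e^{O(M)} .
\end{equation}
In particular, $\int_{\mathbb R}|P_\beta-P^*_\beta|\,dT\sim4E_M/\sqrt\pi$.}

\medskip\noindent{\it Proof.} {\it (i) The derivatives of $\gamma$.} Fourier inversion gives
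\begin{equation}\label{psi}
2^{-k}\gamma^{(2k)}(y)=(-1)^k\frac{\Gamma(k+\frac12)}{\pi\sqrt2}\,\psi_k(y),\qquad\psi_k(y)=\int_{\mathbb R}\cos(y\xi)f_k(\xi)\,d\xi ,
\end{equation}
where $f_k$ is the probability density proportional to $\xi^{2k}e^{-\xi^2/2}$. For $k\ge1$,
\[
f_k''=[(2k/\xi-\xi)^2-2k/\xi^2-1]f_k .
\]
The negative part of $f_k''$ has integral at most $2k/(2k-1)+1\le3$, and $\int f_k''=0$. Thus $\int|f_k''|\le6$, and $|\psi_k(y)|\le\min(1,6/y^2)$.

Under $f_k$ the variable $\xi^2$ is chi-squared with $2k+1$ degrees of freedom. Hence $|\xi|-\sqrt{2k}$ tends in law to a centered Gaussian of variance $1/2$. Together with the bound on $\psi_k$ this shows that
\begin{equation}\label{psilim}
\sup_k\|\psi_k\|<\infty,\qquad\big\|\psi_{K+m}-e^{-y^2/4}\cos(\sqrt{2K}y)\big\|\to0\quad\text{for fixed }m .
\end{equation}

{\it (ii) Diagrams avoiding $(p,q)$.} If $\ell\le\alpha j$, then $0\le F_j(\ell)\le1$. Otherwise put $d=\lceil\ell-\alpha j\rceil\le\ell$. Then $|(\alpha j-\ell)_M|$ is at most $d!\,(M-d)!$ if $d<M$, and at most $M!\binom dM$ if $d\ge M$. In both cases it is at most $2^\ell M!$. Further, $(\alpha j)_M\ge M!$ if $\alpha j\ge1$, and $(\alpha j)_M\ge\alpha(M-1)!$ for the fewer than $1/\alpha$ remaining columns. Therefore
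\[
\prod_j|F_j(\lambda'_j)|\le CM^{1/\alpha}2^{|\lambda|}.
\]
By (\ref{w}) and the hook length formula, $w_\lambda\le C^k(\dim\lambda/k!)^2$ for $|\lambda|=k$, where $\dim\lambda$ counts standard tableaux. In a tableau avoiding $(p,q)$, label each entry by its row if $i<p$, and by its column otherwise. The sequence of labels determines the tableau, so there are at most $(p+q-2)^k$ such tableaux. Consequently $|h_k|\le M^{1/\alpha}C^{k+1}/k!^2$.

By (\ref{psi}) and (\ref{psilim}) the series (\ref{star}) converges in norm. Its partial sum $\rho_n^*$ over $k<n$ satisfies
\begin{equation}\label{tail}
\|\rho^*-\rho_n^*\|\le M^{1/\alpha}C^{n+1}/n! .
\end{equation}

{\it (iii) Diagrams containing $\kappa$.} Put $b_k=a_k-h_k$. Then $b_k=0$ for $k<K$, and $b_K=(-1)^KD_\kappa$. Equations (\ref{w}) and (\ref{F}) give
\[
w_\kappa=\frac{\alpha^K}{\prod_{j=1}^q(\alpha(j-1)+1)_N(\alpha j)_N},\qquad
F_j(N)=(-1)^M\frac{(\alpha(q-j)+1)_M}{(\alpha j)_M}\quad(j\le q),
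\]
so that
\begin{equation}\label{Dk}
D_\kappa=\frac{(-1)^{qM}\alpha^K}{\prod_{j=1}^q(\alpha j)_M(\alpha j)_{M+p}(M+1+\alpha(j-1))_p}.
\end{equation}

Now let $\lambda\supset\kappa$ have $K+m$ boxes, with $m<M/2$. It consists of $\kappa$, a diagram $\mu$ attached on the right, and a diagram $\nu$ with at most $q$ columns attached below. Every such pair with $|\mu|+|\nu|=m$ occurs exactly once. We compute $D_\lambda/D_\kappa$, using for the boxes of $\mu$ and $\nu$ their own coordinates $(i,j)$ and contents $c$.

The boxes of $\mu$ and $\nu$ contribute $w_\mu w_\nu$ to $w_\lambda/w_\kappa$. For a box $(i,j)$ of $\kappa$, each of the two factors in the denominator of (\ref{w}) is increased by $\nu'_j+\alpha\mu_i$. We add $\nu'_j$ first. The product along each column telescopes and gives
\[
\prod_\nu\frac{p+i-\alpha j}{N+p+i-\alpha j}\cdot\frac{p-c}{N+p-c}.
\]
Adding $\alpha\mu_i$ gives a further factor $\Theta\in(0,1]$. For fixed $\mu$ we have $\Theta\to1$, because only a fixed number of factors change, and each of them is at least $N-m$.

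By (\ref{F}), the columns $j\le q$ and the columns $j>q$ multiply $\prod_jF_j$ by
\[
\prod_\nu\frac{N+i-\alpha j}{p+i-\alpha j}\qquad\text{and}\qquad\prod_\mu\frac{p+\alpha-1+c}{N+\alpha-1+c},
\]
respectively. Altogether,
\begin{equation}\label{ratio}
\frac{D_\lambda}{D_\kappa}=\Theta\,w_\mu w_\nu\prod_\mu\frac{p+\alpha-1+c}{N+\alpha-1+c}\;\prod_\nu\frac{p-c}{N+p-c}\cdot\frac{N+i-\alpha j}{N+p+i-\alpha j}.
\end{equation}
On $\nu$ we have $p-c>0$, and the last fraction lies in $(0,1)$. On $\mu$ the denominators exceed $M/2$.

The product $\prod_\nu(p-c)$ vanishes if $\nu$ has more than $q$ columns. We may thus sum it over all $\nu$ by means of (\ref{cauchy}), and $\sum_{|\nu|=k}w_\nu\prod_\nu(p-c)=p^k/k!$. The sum over $\mu$ is evaluated in the same way. For fixed $m$ we obtain
\begin{equation}\label{blim}
(-M)^m\frac{b_{K+m}}{b_K}\longrightarrow\sum_{k=0}^m\frac{(p+\alpha-1)^k}{k!}\,\frac{p^{m-k}}{(m-k)!}=\frac{(2p+\alpha-1)^m}{m!}.
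\end{equation}
For a uniform bound, the Cauchy--Schwarz inequality and (\ref{cauchy}) give
\[
\sum_{|\mu|=k}w_\mu\prod_\mu|p+\alpha-1+c|\le\frac{C^k}{\sqrt{k!}} .
\]
Inserting this in (\ref{ratio}), we find
\begin{equation}\label{bdom}
\Big|\frac{b_{K+m}}{b_K}\Big|\le\frac{(C/M)^m}{\sqrt{m!}}\qquad\text{for all }m<M/2 .
\end{equation}

{\it (iv) Summation.} Take $n=K+\lfloor M/2\rfloor$, which is below $\varepsilon M^2$ for large $M$. Theorem 1 and (\ref{tail}) give
\[
\|\rho-\rho_n\|+\|\rho^*-\rho_n^*\|\le M^{-qM-M/2}e^{O(M)} .
\]
This is $o(E_M)$, since Stirling's formula gives the last equality in (\ref{E}). By (\ref{psi}) the remaining difference is
\[
\rho_n-\rho_n^*=\frac{D_\kappa\Gamma(K+\frac12)}{\pi\sqrt2}\sum_{m<\lfloor M/2\rfloor}r_m\psi_{K+m},\qquad
r_m=(-1)^m\big(K+\tfrac12\big)_m\frac{b_{K+m}}{b_K}.
\]
By (\ref{bdom}), $|r_m|\le C^m/\sqrt{m!}$. By (\ref{blim}) and $K/M\to q$, we have $r_m\to(2pq+p-q)^m/m!$. Dominated convergence, (\ref{psilim}) and (\ref{Dk}) now yield (\ref{thm2}). The last assertion follows from $\int e^{-y^2/4}|\cos(\sqrt{2K}y)|\,dy\to4/\sqrt\pi$. $\square$

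\subsection{The cases $\beta=1$, $2$ and $4$}

For the COE we take $(p,q)=(2,1)$. Only one-row diagrams enter (\ref{star}). Since $w_{(k)}=2^k/(2k)!$,
\[
2^{-k}h_k=\frac{(-1)^k}{(2k)!}\,\frac{(\frac12)_k}{(\frac{M+1}2)_k}.
\]
The last fraction is the moment of order $2k$ of a variable $\eta\in[-1,1]$ with density proportional to $(1-\eta^2)^{M/2-1}$. Hence (\ref{star}) is the Taylor series of $\gamma(y+\ii\eta)$ averaged over $\eta$, which is formula (\ref{coe}). Theorem 2 and $\Gamma(K+\frac12)\sim K!/\sqrt K$ give (\ref{coeerr}).

For the symplectic ensemble, $\beta=4$, we take $(p,q)=(1,2)$. Only one-column diagrams enter, and
\[
\rho^*(y)=\sum_{k\ge0}\frac{(-1/4)^k}{k!\,(\frac12-M)_k}\gamma^{(2k)}(y),\qquad
\int_{\mathbb R}|P_4-P_4^*|\,dT\sim\frac{8e^3}{\pi^{3/2}}\,\frac{4^M}{\sqrt M\,(2M+2)!}.
\]
In both cases the Laplace transform of $\rho^*$ is a Gaussian times a Bessel function, $e^{s^2/2}\,\Gamma(u+1)(2/s)^uJ_u(s)$. The order is $u=(M-1)/2$ for $\beta=1$ and $u=-M-\frac12$ for $\beta=4$.

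For the CUE we take $(p,q)=(1,1)$. Only the empty diagram remains, so $\rho^*=\gamma$ and
\[
\int_{\mathbb R}|P_2-P_2^*|\,dT\sim\frac{2\sqrt2\,e^2}{\pi^{3/2}\sqrt M\,(M+1)!}.
\]
We claim no novelty for this case. It is the counterpart, for the real part of the trace, of the theorem of Irfan \cite{irfan} for the complex trace. There the factor $e^2$ arises from a coherent sum of the same type as in step (iv).

\section{Concluding remarks}

We have obtained the distribution of the transmission coefficient as an explicit series for every $\beta>0$, and in a form of fixed size and super-exponential accuracy for every rational $\beta$. The mechanism is the gap $p\le\ell<M+p$ in the allowed lengths of the $q$th column. The super-exponential Gaussian law of the CUE is the special case in which no nonempty diagram lies below this gap. Since $p$ and $q$ need not be coprime, their multiples give a sequence of larger formulas with errors $M^{-2qM}e^{O(M)}$, $M^{-3qM}e^{O(M)}$, and so on.

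For irrational $\beta$ there is no gap, and we obtain only Theorem 1. Our constants are not uniform in the Poissonian limit $\beta\to0$. The functions $P^*_\beta$ integrate to one, but need not be positive in the far tails. Finally, for intermediate $\beta$ the results concern the interpolating ensemble (\ref{model}), and do not address how well it models a particular symmetry breaking perturbation.

\end{document}
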